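# Higher linking matrices and invariant homology classes

Claude

*Autonomous unpublished manuscript*

**Contents**

Introduction
1. Milnor numbers and the Traldi matrix
2. Invariant classes of a $p$-fold cyclic branched cover
3. Galois module structure of the $p$-homology group

## Introduction

Let $L=K_1\cup\cdots\cup K_n$ be an oriented tame link in $S^3$ and let $p$ be a prime. Let $M$ be the $p$-fold cyclic cover of $S^3$ branched along $L$ in which every meridian has the same monodromy $\sigma$. The group $H_1(M,\mathbf Z_p)$ is a module over the discrete valuation ring $\mathcal O=\mathbf Z_p[\zeta]$, where the primitive $p$-th root of unity $\zeta$ acts as $\sigma$. Put $\pi=\zeta-1$ and $\mathfrak p=(\pi)$. The module is determined by its $\mathfrak p^k$-ranks
$$e_k=\dim_{\mathbf F_p}\ \mathfrak p^{k-1}H_1(M,\mathbf Z_p)/\mathfrak p^{k}H_1(M,\mathbf Z_p)\qquad(k\ge1).$$

The main theorem of J. Hillman, D. Matei and M. Morishita [HMM, Theorems 4.1.1 and 4.1.3] computes this module from the Milnor numbers of $L$. If $T(X)$ is the reduced $p$-adic Traldi matrix and $T^{(k)}(X)$ is its part of degree less than $k$, then $T(\pi)$ presents $H_1(M,\mathbf Z_p)\oplus\mathcal O$, and
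$$e_k=n-1-\operatorname{rank}_k T^{(k)}(\pi).$$
Here $\operatorname{rank}_k$ is the rank in the layer $\mathfrak p^{k-1}/\mathfrak p^k$. Its definition in [HMM] needs a small correction, explained in Remark 3.2.3. The purpose of this note is to give a short direct proof of both assertions, for all $p$, $n$ and $k$. We do not need the hypothesis, made in [HMM] for the rank formula, that $H_1(M,\mathbf Z)$ is finite.

The matrix originates in L. Traldi's presentation of the completed Alexander module [T], and a one-variable version for string links occurs in the work of J. Levine [L]. The proof in [HMM] (see also the survey [Mo2, §5]) starts from the Chen–Milnor presentation of the nilpotent quotients of the link group [Mi1]. It passes to a pro-$p$ presentation, applies Ihara's pro-$p$ Fox calculus, and compares the resulting module with the ordinary Alexander module. It then reaches $M$ through the splitting of the reduced Alexander module and Sakuma's theorem on cyclic covers, and it takes the equality $e_1=n-1$ from genus theory [Mo1].

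Our proof uses none of these results, and no presentation of the link group. It rests on the observation that **the $i$-th row of $T(\pi)$ says that $\sigma$ fixes the branch curve over $K_i$.** One long exact sequence shows that the branch curves generate all the invariant classes. Nakayama's lemma then shows that there are no further relations.

The ingredients have a history. Playing the genera against the invariant classes of the ramified primes is the classical method for class groups, due to Gauss and Rédei and developed by G. Gras [G]. Lemma 2.2.1 is the link form of the two facts on which that method is based, and its first part is essentially the genus theorem of [Mo1]. The exact sequence is a variant of Milnor's sequence for infinite cyclic covers [Mi2]; related Bockstein maps are compared with Massey products in [LLSWW] and [LMW]. The principle that $H_2$ controls relations goes back to Stallings [S] and Koch [K]. What we add is that this sequence, applied once, yields the whole matrix $T(\pi)$.

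*Notation.* We set $\Gamma=\langle\sigma\rangle$ and $\nu=1+\sigma+\cdots+\sigma^{p-1}$, so that $\mathcal O=\mathbf Z_p[\Gamma]/(\nu)$ and $\mathcal O/\mathfrak p=\mathbf F_p$. Chains and homology have coefficients in $\mathbf Z_p$ unless others are shown. The standard row vectors of length $n$ are $u_1,\dots,u_n$, and the rows of a presentation matrix are its relations.

## 1. Milnor numbers and the Traldi matrix

1.1. *Definitions.* Let $E$ be the exterior of $L$, let $b\in E$, and let $G=\pi_1(E,b)$. An arc from $b$ to the $i$-th boundary torus determines a meridian $m_i$ and a longitude $l_i$ in $G$.

Let $\widehat F$ be the free pro-$p$ group on $x_1,\dots,x_n$ and let $\widehat G$ be the pro-$p$ completion of $G$. The meridians span $H_1(E,\mathbf F_p)$, so by Burnside's basis theorem the map $\widehat F\to\widehat G$, $x_i\mapsto m_i$, is onto. Choose any $y_i\in\widehat F$ lying over $l_i$. The *$p$-adic Milnor numbers* are the coefficients of its Magnus expansion, given by $x_j\mapsto1+X_j$:
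$$y_i\longmapsto 1+\sum_{I}\hat\mu(Ii)\,X_{i_1}\cdots X_{i_r}\in\mathbf Z_p\langle\langle X_1,\dots,X_n\rangle\rangle .$$
Here and below $I=(i_1\cdots i_r)$ runs over all sequences in $\{1,\dots,n\}$ of length $r\ge1$. In [HMM] the element $y_i$ is the limit of Milnor's words. Our argument applies to every choice.

**Definition 1.1.1.** The *reduced Traldi matrix* $T(X)$ is the $n\times n$ matrix over $\mathbf Z_p[[X]]$ whose $i$-th row is
$$T_i(X)=\sum_I\hat\mu(Ii)\,X^r\,(u_{i_r}-u_i).$$
Its truncation $T^{(k)}(X)$ consists of the terms with $r<k$.

Thus for $j\ne i$ the $(i,j)$ entry is $\sum_{I:\,i_r=j}\hat\mu(Ii)X^r$, and each row has sum zero. These are the matrices $\widehat{T_L}^{red}$ and $\widehat{T_L}^{red,(k)}$ of [HMM, 3.2].

1.2. *The expansion of a longitude.* Let $\chi:G\to\mathcal O^\times$ be the character sending every meridian to $\zeta$. We need only one property of the Milnor numbers, and it is a formal consequence of their definition.

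**Lemma 1.2.1.** *Let $V$ be a finitely generated $\mathcal O$-module and let $d:G\to V$ satisfy $d(gh)=dg+\chi(g)\,dh$. Then*
$$\chi(l_i)-1=\sum_I\hat\mu(Ii)\,\pi^r,\qquad dl_i=\sum_I\hat\mu(Ii)\,\pi^{r-1}\,dm_{i_r}.$$

*Proof.* Let $\epsilon$ be the augmentation of $\mathbf Z_p[G]$ and put $J=\epsilon^{-1}(p\mathbf Z_p)$. Since $G$ is finitely generated, $1+J/J^k$ is a finite $p$-group, so the natural map $G\to1+J/J^k$ factors through $\widehat G$. The resulting continuous homomorphism on $\widehat F$ equals the Magnus expansion followed by $X_j\mapsto m_j-1$, because the two agree on each $x_j$. Evaluating at $y_i$ gives
$$l_i-1\equiv\sum_{I:\ r<k}\hat\mu(Ii)\,(m_{i_1}-1)\cdots(m_{i_r}-1)\pmod{J^k}.\tag{1.2.2}$$

Extend $\chi$ and $d$ linearly to $\mathbf Z_p[G]$. Then $d1=0$ and $d(\alpha\alpha')=\epsilon(\alpha')\,d\alpha+\chi(\alpha)\,d\alpha'$. Hence $\chi$ and $d$ send $(m_{i_1}-1)\cdots(m_{i_r}-1)$ to $\pi^r$ and $\pi^{r-1}dm_{i_r}$ respectively. By induction on $k$, they send $J^k$ into $\mathfrak p^k$ and $\mathfrak p^{k-1}V$. Apply them to (1.2.2) and let $k\to\infty$. $\square$

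## 2. Invariant classes of a $p$-fold cyclic branched cover

2.1. *Homology relative to a fibre.* Let $\phi:Y\to E$ be the part of the cover $M\to S^3$ lying over $E$. Let $B=\phi^{-1}(b)$ and fix $\tilde b\in B$. We work with the finitely generated $\mathcal O$-module
$$V=H_1(Y,B)/\nu H_1(Y,B).$$
For a loop $g$ at $b$, let $\tilde g$ be its lift starting at $\tilde b$, and let $dg\in V$ be the class of $\tilde g$. Each $\tilde m_i$ ends at $\sigma\tilde b$, so lifting a product of loops gives $d(gh)=dg+\chi(g)\,dh$.

**Lemma 2.1.1.** *There is an isomorphism of $\mathcal O$-modules $V\simeq H_1(M)\oplus\mathcal O$.*

*Proof.* The manifold $M$ is obtained from $Y$ by attaching $n$ solid tori, whose meridians have the classes $\nu\tilde m_i$. So $H_1(M,B)$ is the quotient of $H_1(Y,B)$ by the span of the $\nu\tilde m_i$. This span is all of $\nu H_1(Y,B)$: indeed $\nu$ is $\phi_*$ followed by the transfer, the $m_i$ span $H_1(E,b)$, and the transfer of $m_i$ is $\nu\tilde m_i$. Therefore $V=H_1(M,B)$, and the sequence of the pair reads
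$$0\longrightarrow H_1(M)\longrightarrow V\longrightarrow\widetilde H_0(B)\longrightarrow0 .$$
It splits over $\mathcal O$, since $\widetilde H_0(B)\simeq(\sigma-1)\mathbf Z_p[\Gamma]\simeq\mathcal O$ is free. $\square$

2.2. *The kernel and cokernel of $\pi$.* Since $\chi(l_i)\equiv1\pmod{\mathfrak p}$, we may set
$$c_i=dl_i-\frac{\chi(l_i)-1}{\pi}\,dm_i\ \in V .$$
If $\chi(l_i)=\zeta^s$, then $c_i=d(l_im_i^{-s})$, which is the class of the branch curve over $K_i$.

**Lemma 2.2.1.** (1) *The classes of $dm_1,\dots,dm_n$ form a basis of $V/\pi V$ over $\mathbf F_p$.*

(2) *The elements $c_1,\dots,c_n$ generate the kernel of $\pi:V\to V$.*

*Proof.* Let $D=C_*(Y,B)\otimes_{\mathbf Z_p[\Gamma]}\mathcal O$, where $C_*$ denotes singular chains. As $\Gamma$ acts freely on $Y$, the complex $D$ is free over $\mathcal O$, and $D/\pi D=C_*(E,b;\mathbf F_p)$. As $H_0(Y,B)=0$, right exactness of the tensor product gives $H_1(D)=V$ and $H_0(D)=0$. So $0\to D\xrightarrow{\pi}D\to D/\pi D\to0$ yields the exact sequence
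$$H_2(E,\mathbf F_p)\xrightarrow{\ \beta\ }V\xrightarrow{\ \pi\ }V\longrightarrow H_1(E,\mathbf F_p)\longrightarrow0 .$$
By Alexander duality, the meridians form a basis of $H_1(E,\mathbf F_p)$ and the boundary tori span $H_2(E,\mathbf F_p)$. The first fact proves (1).

For (2), drag the base point of the $i$-th torus to $b$ along the chosen arc. The torus is then represented by a singular square with sides $m_i,l_i,m_i^{-1},l_i^{-1}$. The boundary in $D$ of its lift at $\tilde b$ is
$$\tilde m_i+\zeta\,\tilde l_i-\chi(l_i)\,\tilde m_i-\tilde l_i=\pi\Bigl(\tilde l_i-\frac{\chi(l_i)-1}{\pi}\,\tilde m_i\Bigr).$$
Hence the connecting map $\beta$ sends this torus to $c_i$. $\square$

## 3. Galois module structure of the $p$-homology group

3.1. *The presentation.*

**Theorem 3.1.1** ([HMM, Theorem 4.1.1]). *The matrix $T(\pi)$ presents $H_1(M,\mathbf Z_p)\oplus\mathcal O$ over $\mathcal O$. For every $k\ge1$, the matrix $T^{(k)}(\pi)$ presents $(H_1(M,\mathbf Z_p)\otimes_{\mathcal O}\mathcal O/\mathfrak p^k)\oplus\mathcal O/\mathfrak p^k$ over $\mathcal O/\mathfrak p^k$.*

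*Proof.* Define $f:\mathcal O^n\to V$ by $f(u_j)=dm_j$, and let $N$ be its kernel. By Lemma 2.2.1 (1), $f$ is an isomorphism modulo $\pi$. Hence $N\subset\pi\mathcal O^n$, and $f$ is onto by Nakayama's lemma.

Write $T_i(\pi)=\pi w_i$. By Lemma 1.2.1,
$$f(w_i)=\sum_I\hat\mu(Ii)\,\pi^{r-1}(dm_{i_r}-dm_i)=c_i .$$
A vector $\pi w$ lies in $N$ exactly when $\pi f(w)=0$. By Lemma 2.2.1 (2), this happens exactly when $w\in\sum_i\mathcal Ow_i+N$. Since every element of $N$ has the form $\pi w$, we obtain
$$N=\sum_i\mathcal O\,T_i(\pi)+\pi N .$$
By Nakayama's lemma, the rows $T_i(\pi)$ generate $N$. Lemma 2.1.1 now gives the first assertion. The second follows because $T(\pi)\equiv T^{(k)}(\pi)\pmod{\mathfrak p^k}$. $\square$

3.2. *The $\mathfrak p^k$-ranks.* For an $n\times n$ matrix $A$ over $\mathcal O$, let $R_k(A)\subset(\mathcal O/\mathfrak p^k)^n$ be the span of its rows, and put
$$\operatorname{rank}_kA=\dim_{\mathbf F_p}\bigl(R_k(A)\cap(\mathfrak p^{k-1}/\mathfrak p^k)^n\bigr).$$
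This depends only on $A$ modulo $\mathfrak p^k$ and is unchanged by invertible row and column operations. It is therefore the number of elementary divisors of $A$ which are nonzero modulo $\mathfrak p^k$. If $A=\pi^{k-1}A'$, it is the ordinary rank of $A'$ modulo $\mathfrak p$.

**Theorem 3.2.1** ([HMM, Theorem 4.1.3]). *For every $k\ge1$,*
$$e_k=n-1-\operatorname{rank}_kT^{(k)}(\pi).$$

*Proof.* Let $\pi^{a_1},\dots,\pi^{a_n}$ be the elementary divisors of $T(\pi)$, with the convention $\pi^\infty=0$. By Theorem 3.1.1,
$$H_1(M,\mathbf Z_p)\oplus\mathcal O\simeq\bigoplus_{i=1}^n\mathcal O/(\pi^{a_i}).$$
So exactly $e_k+1$ of the $a_i$ are at least $k$. The number of the others is $\operatorname{rank}_kT(\pi)=\operatorname{rank}_kT^{(k)}(\pi)$. $\square$

**Corollary 3.2.2.** *Let $C$ be the matrix with off-diagonal entries $\operatorname{lk}(K_i,K_j)$ and row sums zero. Then*
$$e_1=n-1,\qquad e_2=n-1-\operatorname{rank}_{\mathbf F_p}(C\bmod p).$$

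*Proof.* We have $T^{(1)}=0$. Abelianizing $y_i$ shows that $\hat\mu(ji)=\operatorname{lk}(K_i,K_j)$ for $j\ne i$, so $T^{(2)}(\pi)=\pi C$. $\square$

**Remark 3.2.3.** (1) In [HMM] the rank is described as that of the endomorphism of $(\mathfrak p^{k-1}/\mathfrak p^k)^n$ induced by $T^{(k)}(\pi)$. Taken literally, this endomorphism is zero, since $\pi$ divides every entry. The formula would then give $e_2=1$ for the Hopf link, whereas $M$ is a lens space with $H_1(M,\mathbf Z)=\mathbf Z/p$ and $e_2=0$. The rank defined above is the one for which their Theorem 4.1.3 restates their Theorem 4.1.1, as they intend. It agrees with their use of the rank in Corollary 4.1.4 and §4.2.

(2) The choice of generator of $\Gamma$ does not matter. For $a$ prime to $p$, the automorphism $\zeta\mapsto\zeta^a$ of $\mathcal O$ preserves $\mathfrak p$ and carries $T(\zeta-1)$ to $T(\zeta^a-1)$. So these matrices have the same elementary divisors.

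3.3. *Example.* For the Borromean rings, suitably oriented, we may take $y_1,y_2,y_3$ congruent to $[x_2,x_3]$, $[x_3,x_1]$, $[x_1,x_2]$ modulo commutators of weight three. Then $T^{(2)}=0$ and
$$T^{(3)}(\pi)=\pi^2\begin{pmatrix}0&-1&1\\1&0&-1\\-1&1&0\end{pmatrix}.$$
The integer matrix has rank $2$ modulo every prime. Hence $e_1=e_2=2$ and $e_3=0$, so $H_1(M,\mathbf Z_p)\simeq(\mathcal O/\mathfrak p^2)^2$. For $p=2$ this is $(\mathbf Z/4)^2$, the known first homology of the double branched cover, the Hantzsche–Wendt manifold.
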